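\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that $\#_{12}(S^2\times S^2)$ is unrecognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Gordon's theorem that the recognition problem
for $\#_{12}(S^2\times S^2)$ is unsolvable, starting from an arbitrary finitely
presented group with unsolvable word problem.
\end{abstract}

\maketitle

\section{Introduction}

Markov \cite{Mar} found the first closed manifolds $M$ with unsolvable
\emph{recognition problem}: no algorithm can tell, from a triangulation of a
closed PL manifold, whether that manifold is homeomorphic to $M$. His examples
are connected sums $\#_k(S^2\times S^2)$ with $k$ large. They come from the
theorem of Adjan \cite{A} and Rabin \cite{Ra} that the triviality of a finitely
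presented group is undecidable.

Small values of $k$ have been obtained from Borisov's 12-relator group with
unsolvable word problem \cite{Bor}, which is built on a 3-relation semigroup of
Matijasevi\v c \cite{Mat}. Together with Gordon's version \cite{G1} of the
Adjan-Rabin construction it gives $k=14$; see \cite{CL}. In \cite{G2} Gordon
saved one summand by altering both the group and the construction, and another
by sliding handles, and so proved the following.

\begin{theorem}[Gordon]\label{thm:main}
No algorithm decides whether a given closed triangulated $4$-manifold is
homeomorphic to $\#_{12}(S^2\times S^2)$.
\end{theorem}

Tancer \cite{T} reached $k=9$ by reworking Borisov's proof and applying
Freedman's classification theorem. Kegel, Li and Ren \cite{KLR} reached $k=7$
($k=9$ for PL homeomorphism) by embedding Borisov's group in a 9-relator group.
A note added to \cite{FHK} in November 2026 reports that Gordon has since
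lowered the PL bound to 7, and that Ren has lowered both bounds to 2. We have
not seen these last two papers and cannot compare methods with them. The case
of $S^4$ is listed as open in \cite{FHK}.

Our aim is a simpler proof of Theorem \ref{thm:main}, not a smaller $k$,
although the argument works for every $k\ge 8$, and for PL homeomorphism as
well. Unlike the proofs in \cite{G2}, \cite{T} and \cite{KLR}, it does not
depend on the work of Matijasevi\v c or Borisov. It quotes only two results of
group theory, both in \cite[Chapter IV]{LS}.

\begin{itemize}
\item[(I)] (Novikov \cite{N}, Boone \cite{Boo}) Some finitely presented group
has unsolvable word problem.
\item[(II)] (Higman, Neumann and Neumann \cite{HNN}) Every finitely presented
group embeds in a finitely presented group with two generators.
\end{itemize}

Section 2 contains the algebra, which is done with explicit permutations. We
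give an Adjan-Rabin construction with one new relator for each generator, and
then cut the number of relators in (I) down to eight. (A reader who grants
Borisov's theorem, exactly as published, may skip the second step.) Section 3
contains the topology. The new relators are designed so that a single isotopy
identifies the resulting manifold, and neither handle slides nor Freedman's
theorem is needed.

\section{The Algebra}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Permutations act on the
right.

The first lemma is a weak form of Hall's theorem \cite{Ha} that countable groups
embed in finitely generated simple groups. It has a short direct proof.

\begin{lemma}\label{lem:embed}
Let $H$ be a finitely generated group and $c\in H$ an element of order $2$. Then
$H$ embeds in a group $S$ that is generated by finitely many $S$-conjugates of
$c$.
\end{lemma}

\begin{proof}
Let $H$ act on itself by right multiplication. Any permutation is a product of
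at most two involutions, since on each cycle $i\mapsto i+1$ is $i\mapsto -i$
followed by $i\mapsto 1-i$. So $H$ lies in a group generated by finitely many
involutions $\sigma_1=c,\sigma_2,\dots,\sigma_l$ of the set $H$. Let these act
on $H\times\mathbb N$ through the first factor, so that each has infinitely many
2-cycles.

Adjoin a countably infinite set of new points, fixed by the $\sigma_j$, and let
$\tau$ be an involution that moves exactly the new points. For each $j$ in turn,
label the points moved by $\sigma_j$ and $\tau$ so that
$\sigma_j=\prod_{i\in\mathbb N}(1_i\,2_i)$ and
$\tau=\prod_{i\in\mathbb N}(3_i\,4_i)$, and put
$\rho_j=\prod_{i\in\mathbb N}(2_i\,3_i)$. Then $\sigma_j,\rho_j,\tau$ are
transpositions in the copy of $\mathrm{Sym}(4)$ that they generate, and so are
conjugate there. Hence the generators of
$S=\langle\sigma_1,\dots,\sigma_l,\rho_1,\dots,\rho_l,\tau\rangle$ are all
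conjugate in $S$ to $\tau$, and therefore to $c$.
\end{proof}

The next lemma takes the place of the amalgamated products in \cite{Ra},
\cite{G1} and \cite{G2}. The word $c_w$ in its proof is a variant of the
commutator trick used in proofs of simplicity, as in Higman \cite{Hi}.

\begin{lemma}\label{lem:AR}
Let $\Gamma$ be a group given by a finite presentation with $k$ relators. Then
there is a group $K=(x_1,\dots,x_n:r_1,\dots,r_k)$, and an algorithm that assigns
to each word $w$ in the generators of $\Gamma$ words $v_1(w),\dots,v_n(w)$ in
$x_1,\dots,x_n$, such that
\begin{itemize}
\item[(a)] if $w=1$ in $\Gamma$, then $v_i(w)=x_i$ in $K$ for all $i$;
\item[(b)] if $w\ne1$ in $\Gamma$, then
$K/\langle\!\langle v_1(w),\dots,v_n(w)\rangle\!\rangle\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D\le\mathrm{Sym}(4)$ be generated by $a=(1\,2)$ and $b=(1\,3)(2\,4)$, so
that $c=[a,b]=(1\,2)(3\,4)$ has order 2. The wreath product
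$H=(\bigoplus_{g\in\Gamma}D^g)\rtimes\Gamma$ is generated by $\Gamma$, $a$ and
$b$, and in it $[a^g,b]=1$ for every $g\ne1$ in $\Gamma$. Embed $H$ in a group
$S$ as in Lemma \ref{lem:embed}.

Define $K$ by adding finitely many generators, and no relators, to the
presentation of $\Gamma$, so that the inclusion $\Gamma\to S$ extends to an
epimorphism $\pi\colon K\to S$. Fix words $\tilde a,\tilde b$ that $\pi$ maps to
$a,b$, and set
\[
c_w=[\tilde a,\tilde b]\,[\tilde a^{\,w},\tilde b]^{-1}.
\]
If $w=1$ in $\Gamma$ then $c_w=1$ in $K$. If $w\ne 1$ in $\Gamma$ then
$\pi(c_w)=c$.

Every element of $S$ is a product of conjugates of $c$, so we can fix finitely
many words $f_{ij}$ with $\pi(x_i)^{-1}=\prod_j c^{\pi(f_{ij})}$. Put
\[
v_i(w)=x_i\prod_j (c_w)^{f_{ij}},\qquad 1\le i\le n.
\]
As $\tilde a$, $\tilde b$ and the $f_{ij}$ do not depend on $w$, these words are
computable from $w$. If $w=1$ then $v_i(w)=x_i$ in $K$. If $w\ne1$ then $\pi$
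kills every $v_i(w)$, so the quotient in (b) maps onto $S\ne1$.
\end{proof}

It remains to find a suitable $\Gamma$. We place the relators of a given group
in commuting copies of its generators and multiply them together. The
commutation is enforced by a few relations and a 2-transitive group of
symmetries. This use of 2-transitivity is borrowed from work on presentations of
finite simple groups \cite{GKKL} and of wreath products \cite{C}.

\begin{theorem}\label{thm:eight}
Some group with a finite $8$-relator presentation has unsolvable word problem.
\end{theorem}

\begin{proof}
Take a group $G_0$ as in (I), and use (II) to embed the free product
$G_0*\langle z\rangle$ in a group $G=(x,y:R_1,\dots,R_N)$. Regard $z$ and the
generators of $G_0$ as fixed words in $x$ and $y$. Choose a prime $p>N$ and a
primitive root $q$ modulo $p$. Let $\Gamma$ have generators $x,y,s,t$ and the
eight relations
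\begin{itemize}
\item[(i)] $t^p=1$, \quad $t^s=t^q$,
\item[(ii)] $[x,s]=[y,s]=1$,
\item[(iii)] $[x,x^t]=[x,y^t]=[y,y^t]=1$,
\item[(iv)] $R_1^{\,t}\,R_2^{\,t^2}\cdots R_N^{\,t^N}=1$.
\end{itemize}

For $i\in\mathbb Z/p$ let $A_i=\langle x,y\rangle^{t^i}\le\Gamma$. By (i) and
(ii), conjugating (iii) by powers of $s$ shows that (iii) still holds when $t$
is replaced by $t^d$, for any $d\not\equiv0 \pmod p$. Conjugating next by powers
of $t$ shows that $A_i$ and $A_j$ commute whenever $i\ne j$. By (iv),
$R_j^{\,t^j}$ is a product of elements of the $A_i$ with $i\ne j$, so it commutes
with $A_j$. Thus each $R_j$ is central in $A_0$. It follows that \emph{a word in
$x,y$ that is trivial in $G$ is central in $A_0$}.

On the other hand, $\Gamma$ acts on $G\times\mathbb Z/p$. Let $t$ and $s$ send
$(g,i)$ to $(g,i+1)$ and $(g,qi)$ respectively, and let $x$ and $y$ act by right
multiplication on $G\times\{0\}$ and trivially elsewhere. These permutations
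satisfy (i)--(iv). Hence \emph{a word in $x,y$ that is trivial in $\Gamma$ is
trivial in $G$}.

Now let $w$ be a word in the generators of $G_0$. If $w=1$ in $G_0$, then
$[w,z]=1$ in $\Gamma$ by the first statement in italics. If $w\ne1$ in $G_0$,
then $[w,z]\ne1$ in $G_0*\langle z\rangle\le G$, so $[w,z]\ne1$ in $\Gamma$ by
the second. A solution of the word problem for $\Gamma$ would therefore give one
for $G_0$.
\end{proof}

\section{The Topology}

We work in the PL category, and use the following standard facts about circles
in a closed connected oriented 4-manifold; see \cite[\S5.2]{GS}. A circle has a
neighborhood $S^1\times B^3$, with two possible framings. Surgery replaces this
neighborhood by $B^2\times S^2$ and, with either framing, changes the fundamental
group by killing the class of the circle. By general position, two links whose
corresponding components are homotopic are ambient isotopic. In particular every
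$k$-component link in $S^4$ is trivial, and surgery on it with suitable framings
gives $\#_k(S^2\times S^2)$.

The argument is a rearrangement of Markov's \cite{Mar}. He performs one surgery
for each relator, and $n$ further surgeries, on null-homotopic circles, to cancel
the $n$ generators. Here the relators $v_i(w)$ do the cancelling themselves, and
so contribute no summands.

\begin{lemma}\label{lem:X}
Let $K=(x_1,\dots,x_n:r_1,\dots,r_k)$. There is a closed oriented $4$-manifold
$X$ with $\pi_1(X)=K$, containing disjoint framed circles
$\beta_1,\dots,\beta_n$ that represent $x_1,\dots,x_n$, such that surgery on all
the $\beta_i$ gives $\#_k(S^2\times S^2)$.
\end{lemma}

\begin{proof}
Let $Y=\#_n(S^1\times S^3)$, and let $\beta_i$ be $S^1\times\{\mathrm{point}\}$
in the $i$th summand, with the product framing. The $\beta_i$ represent a basis
$x_1,\dots,x_n$ of the free group $\pi_1(Y)$, and surgery on them turns $Y$ into
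$S^4$. Choose disjoint circles $\gamma_1,\dots,\gamma_k$ in $Y$ that represent
$r_1,\dots,r_k$ and miss the neighborhoods of the $\beta_i$. They survive as a
link in $S^4$; frame them so that surgery on this link gives
$\#_k(S^2\times S^2)$. Let $X$ be the result of surgery on $Y$ along the framed
circles $\gamma_j$ alone. Then $\pi_1(X)=K$, and the last assertion holds because
surgeries on disjoint circles commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=12$, or any integer $k\ge8$. Repeating a relator in Theorem
\ref{thm:eight}, we get a $k$-relator presentation of a group $\Gamma$ with
unsolvable word problem. Take $K$ from Lemma \ref{lem:AR} and $X$ from Lemma
\ref{lem:X}. Given a word $w$ in the generators of $\Gamma$, choose disjoint
circles $\delta_1,\dots,\delta_n$ in $X$ representing $v_1(w),\dots,v_n(w)$.
Perform surgery on them with each of the $2^n$ choices of framings, and let
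$\mathcal M_w$ be the resulting list of manifolds.

This list is computable from $w$. A triangulation of $X$ and edge loops
representing the $x_i$ are fixed once and for all. We concatenate these loops to
spell the $v_i(w)$, subdivide and put them in general position to get the
$\delta_i$, and take disjoint regular neighborhoods. An identification of each
neighborhood with $S^1\times B^3$ is found by searching through subdivisions, and
composing it with a fixed twist gives the other framing. (Compare \cite{BHP} and
\cite{FHK}.)

If $w\ne1$ in $\Gamma$, then by Lemma \ref{lem:AR}(b) no member of
$\mathcal M_w$ is simply connected. If $w=1$ in $\Gamma$, then by Lemma
\ref{lem:AR}(a) each $\delta_i$ is homotopic to $\beta_i$. An ambient isotopy
therefore carries $\bigcup\delta_i$ to $\bigcup\beta_i$, and by Lemma
\ref{lem:X} some member of $\mathcal M_w$ is PL homeomorphic to
$\#_k(S^2\times S^2)$.

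So an algorithm recognizing $\#_k(S^2\times S^2)$, up to homeomorphism or up to
PL homeomorphism, could be run on the members of $\mathcal M_w$ to decide whether
$w=1$ in $\Gamma$. This is impossible.
\end{proof}

\end{document}
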